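\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OO}{\widetilde{O}}
\newcommand{\ED}{\mathbf{ED}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LRGE}{\textsc{large}}
\newcommand{\Sketch}{\textsc{sketch}}
\newcommand{\Recover}{\textsc{recover}}
\newcommand{\gapvalue}{2^{O(\sqrt{\log n\log\log n})}}

\title{Almost Linear Size Edit Distance Sketch\\ from a Single Hamming Sketch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kouck\'y and Saks (STOC 2024) showed that strings of length at most $n$ have sketches of $k\,\gapvalue$ bits from which one can compute their edit distance, and an optimal sequence of edits, whenever the distance is at most $k$. We give a short proof of this theorem. Our sketch is an ordinary Hamming sketch of one vector. The vector has a coordinate for each rule of a grammar for the string, and that coordinate holds a hash of the places where the rule is used. This removes the need for hierarchical mismatch recovery, for its load analysis, and for separate sketches of locations. The parsing and the Ostrovsky--Rabani fingerprints that we use are constructed in full. The sketch size depends linearly, rather than quadratically, on the gap $D$ of these fingerprints, and recovery takes time $\OO(k^2+kD)$.
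\end{abstract}

\section{Introduction}

The \emph{edit distance} $\ED(x,y)$ is the least number of insertions, deletions and substitutions of single letters that turn a string $x$ into a string $y$. On strings of length at most $n$, dynamic programming finds it in quadratic time~\cite{WF74}, and time $O(n+k^2)$ is enough when the distance is at most $k$~\cite{LMS98}.

In the \emph{sketching} problem nobody sees both strings. Each string is compressed on its own with the help of a public random string $\rho$. From $\rho$ and the two sketches, a recovery algorithm must report $\ED(x,y)$ if it is at most $k$, and must answer \LRGE{} otherwise.

Such sketches need $\Omega(k)$ bits~\cite{JNW21}. Belazzougui and Zhang~\cite{BZ16} achieved size $\OO(k^8)$, where $\OO$ hides factors polylogarithmic in $n$. Jin, Nelson and Wu~\cite{JNW21} achieved $\OO(k^3)$. Kociumaka, Porat and Starikovskaya~\cite{KPS21}, and later Bhattacharya and Kouck\'y~\cite{BK23}, achieved $\OO(k^2)$. Finally, Kouck\'y and Saks~\cite{KS24} made the dependence on $k$ linear. Theirs is the only proof of such a bound that we know of, and it is long. The purpose of this paper is to give a short one.

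\begin{theorem}[Sketch for edit distance]\label{thm:intro}
There is a function $D=D(n)=\gapvalue$ for which the following holds. For $1\le k<n$, a randomized algorithm running in time $n^{O(1)}$ maps each string of length at most $n$ over $\{0,\dots,n^3-1\}$ to a sketch of $\OO(kD)$ bits. A recovery algorithm takes the sketches of $x$ and $y$ and the public random string used for both, and runs in time $\OO(k^2+kD)$. With probability at least $1-1/n$, it outputs $\ED(x,y)$ and an optimal sequence of edits if $\ED(x,y)\le k$, and it outputs \LRGE{} otherwise.
\end{theorem}

This contains the main theorem of~\cite{KS24}, where the size is $\OO(kD^2)$ and the recovery time is $\OO(\min(n^2,k^3D^2))$. We output the same canonical sequence of edits as that paper does.

In both papers $D$ is the gap of a fingerprint that comes from the Ostrovsky--Rabani embedding of edit distance into $\ell_1$~\cite{OR07}. (A recent preprint~\cite{Ope26a} shows that the distortion of that embedding is optimal up to the constant in the exponent.) Kouck\'y and Saks take this fingerprint, and the string decomposition of~\cite{BK23}, as black boxes. We prove what we need of both. Apart from standard hashing, we import only a Hamming sketch and the Landau--Vishkin algorithm.

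\section{Our technique}

\emph{The earlier proof.}
Bhattacharya and Kouck\'y~\cite{BK23} parse a string in a locally consistent way and cut it at randomly sampled features of the parse. With sampling rate about $1/t$, each block has a grammar of size $\OO(t)$, and an edit disturbs the cuts with probability about $1/t$. Kouck\'y and Saks~\cite{KS24} do this recursively, halving $t$ each time. They tag the grammar of each block with a fingerprint that changes when the block receives about $t$ edits. Changed grammars are recovered whole, and lightly edited blocks are left to finer scales.

The coordinates of their vectors are indexed by the place of a block in the recursion tree. One disturbed cut can therefore displace very many small blocks and flood the vectors with mismatches. Much of their paper deals with this, by means of a new hierarchical kind of Hamming sketch and an analysis of its loads. A second family of sketches then locates the recovered blocks, and an edge-by-edge vote assembles the alignment.

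\medskip\noindent\emph{Addresses.}
We keep the tree and the fingerprints, but use them only to give each position an \emph{address}. The address lists the turns taken on the way down to the position, and the fingerprints of the blocks passed. We show that two positions with the same address are matched by every optimal alignment.

\medskip\noindent\emph{One coordinate per phrase.}
The string is parsed once, into \emph{phrases}. Each distinct phrase gets a single coordinate, indexed by its grammar rule. There we store a hash of the set of addresses of all positions that the phrase covers, over all its occurrences. This is the new idea. A disturbed cut may change every address in a block of scale $t$, but that block meets only $\OO(t)$ distinct phrases, so only $\OO(t)$ coordinates change. An edit disturbs a cut or a fingerprint at scale $t$ with probability $O(D/t)$. Hence $k$ edits cause $\OO(kD)$ mismatches in expectation, and an ordinary Hamming sketch finds them all.

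\medskip\noindent\emph{Recovery.}
The indices of the mismatches are grammar rules. We expand both strings as far as these rules allow, and mask the rest. A phrase whose rule is missing covers the same addresses in both strings, so every optimal alignment matches the masked positions to each other in order. Their letters are therefore irrelevant, and it is enough to align the two masked strings.

\medskip\noindent\emph{Sources.}
The tree of scales, the role of the fingerprints, the balance between probability $1/t$ and cost $t$, and the argument that follows a position down the tree are from~\cite{KS24}. Sampled cuts are from~\cite{BK23}. Our parse is a variant of the signature encoding of Mehlhorn, Sundar and Uhrig~\cite{MSU97} and of Je\.z's recompression~\cite{Jez15}. Vectors indexed by the phrases of a parse, with counts as entries, were used by Cormode and Muthukrishnan~\cite{CM07}. Replacing common matches by numbered masks is from~\cite{KPS21}.

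\section{Preliminaries}

\subsection{Strings and parameters}

We write $(a,b]=\{a+1,\dots,b\}$, and $x_I$ for the substring of $x$ located at an interval $I$. Positions beyond the end of $x$ are ignored. Logarithms are in base two.

By increasing $n$ we may assume that it is a sufficiently large power of two. A \emph{scale} is one of the numbers $n,n/2,\dots,1$. Throughout, $L$ is the least power of two with $L\ge\log^2 n$. A probability is \emph{negligible} if it is $n^{-\omega(1)}$. All asymptotic estimates are uniform in $k$ and in the strings.

\subsection{Edit distance and grid graphs}

The \emph{grid} of $x$ and $y$ has points $(i,j)$ for $0\le i\le|x|$ and $0\le j\le|y|$. The \emph{vertical}, \emph{diagonal} and \emph{horizontal} edges into $(i,j)$ come from $(i,j-1)$, $(i-1,j-1)$ and $(i-1,j)$, respectively. The diagonal edge is \emph{free} if $x_i=y_j$. All other edges are \emph{costly}, and the cost of a path is its number of costly edges.

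An \emph{alignment} is a path from $(0,0)$ to $(|x|,|y|)$. The least cost of an alignment is $\ED(x,y)$, and alignments of this cost are \emph{optimal}. The \emph{edits} of an alignment are its costly edges, together with the letters they insert, delete or substitute. As in~\cite{KS24}, the \emph{canonical} alignment is the optimal one whose sequence of edge types is lexicographically largest, with vertical $>$ diagonal $>$ horizontal.

An alignment $A$ \emph{matches} position $i$ of $x$ with position $j$ of $y$ if it enters $(i,j)$ by a free edge. We then call $i$ and $j$ \emph{partners}. This matching preserves order. For $I=(a,a']$ and $J=(b,b']$, we say that $A$ \emph{crosses} $I\times J$ if it passes through $(a,b)$ and $(a',b')$. If $A$ is optimal, its subpath between these two points has cost $\ED(x_I,y_J)$.

\begin{proposition}[Landau and Vishkin]\label{prop:LV}
Suppose that we know $|x|$ and $|y|$, and that in time $\OO(1)$ we can read any letter and test whether a given substring of $x$ equals a given substring of $y$. Then in time $\OO(k^2)$ we can decide whether $\ED(x,y)\le k$ and, if so, list the edits of the canonical alignment.
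\end{proposition}

\begin{proof}
Let $g(i,j)$ be the least cost of a path from $(i,j)$ to $(|x|,|y|)$. It is standard that $g$ does not increase along diagonal edges and is unchanged along free ones~\cite{Ukk85}. Binary search finds the longest run of free edges that starts or ends at a given point. The algorithm of~\cite{LV88}, applied to the reversed strings, uses $O(k^2)$ such searches to tabulate, for each $d\le k$, the first point with $g\le d$ on each diagonal that has one. This decides whether $g(0,0)\le k$.

From a point with $g=d$, the canonical alignment follows free edges until they run out or until the vertical edge leads to a point with $g\le d-1$. One search and one look-up locate this place. There the alignment ends or takes a costly edge, which the table determines. So $k+1$ such steps trace the whole alignment.
\end{proof}

\subsection{Computational considerations}

A \emph{sample of rate $p$} is a random set that contains each object independently with probability $\min(p,1)$. We describe the sketch in terms of such samples and of fully random functions. All rates and range sizes are powers of two, and two runs of the sketching algorithm make at most $Q=n^{O(1)}$ queries, each of polynomial length. We may therefore use $Q$-wise independent functions, given by random polynomials over a binary field, without changing the joint distribution of the two sketches. Then $\rho$ has polynomial length and each query takes polynomial time. The recovery algorithm makes no such queries.

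\section{Three auxiliary procedures}

\subsection{Mismatch recovery}

We use the following Hamming sketch of Clifford, Kociumaka and Porat.

\begin{theorem}[{\cite[Section 2]{CKP19}}]\label{thm:ham}
Let $K\le N=n^{O(1)}$. Vectors of length $N$ with $O(\log n)$-bit entries have a randomized sketch of $O(K\log n)$ bits, computable in polynomial time, with the following property. From the sketches of two vectors one can decide in time $\OO(K)$ whether the vectors differ in at most $K$ coordinates, and if so list those coordinates. The error probability is at most $1/n$.
\end{theorem}

\subsection{Threshold fingerprints}

The next lemma is the consequence of~\cite{OR07} on which~\cite{KS24} also relies. We include a proof, which is the Ostrovsky--Rabani recursion carried out directly on fingerprints. A histogram form of that recursion, for general alphabets and lengths, also appears in~\cite{Ope26b}.

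\begin{lemma}\label{lem:OR}
There is $D=\gapvalue$, with $D\ge L$, such that for each scale $t$ there is a random function $f_t$, computable in polynomial time, which satisfies the following for all strings $z,z'$ of length at most $n$.
\begin{enumerate}
\item[(F1)] $\Pr[f_t(z)\ne f_t(z')]\le D\cdot\ED(z,z')/t$.
\item[(F2)] If $\ED(z,z')\ge t$, then $\Pr[f_t(z)=f_t(z')]\le 1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=2^{\lceil\sqrt{\log n\log\log n}\rceil}$. For $m=B^h$, $h=0,1,\dots$, and all powers of two $t\le m$, we construct functions $f_{m,t}$ on strings of length at most $m$. They will satisfy (F1) with $D_h=B(10L\log n)^h$ in place of $D$, and (F2) with some error $\epsilon_h$ in place of $1/n$. We start with the identity as $f_{1,1}$ and with $\epsilon_0=0$, and we stop when $m\ge n$.

To pass from $m<n$ to $Bm$, consider the \emph{windows} $z[a]=z_{(a,a+m]}$. For $0\le j<B$ and each power of two $s\le m$, let \emph{group} $(j,s)$ be the multiset of the $s$ triples
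\[
\bigl(j,\ s,\ f_{m,s}(z[jm+r])\bigr),\qquad 0\le r<s.
\]
Let $M(z)$ be the union of the groups, made into a set by numbering the copies of each triple. Define $f_{Bm,t}(z)$ to be a fresh random $L$-bit hash of $M(z)\cap R$, where $R$ is a fresh sample of rate $L/t$. Write $\Delta=M(z)\mathbin{\triangle}M(z')$.

For (F1) it suffices to treat a single edit, by a union bound along an optimal sequence of edits with the insertions done last. By symmetry, let $z'$ arise from $z$ by deleting or substituting the letter at position $p$. If $p>(j+2)m$, the windows of group $(j,s)$ are unchanged. If $p\le jm$, they are unchanged or all shift by one, so the group contributes at most $2$ elements to $\Delta$. At most two values of $j$ remain. Since $\ED(z[a],z'[a])\le2$ for every $a$, each of their groups contributes at most $2s\cdot 2D_h/s=4D_h$ in expectation. There are at most $\log n$ values of $s$, so
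\[
\Pr[\Delta\cap R\neq\emptyset]\le \frac Lt\,\E|\Delta|\le\frac Lt\,(2B+8D_h)\log n\le \frac{D_{h+1}}t .
\]

For (F2), let $d_j=\ED(z[jm],z'[jm])\le m$, and note that $\sum_j d_j\ge\ED(z,z')\ge t$. For each $j$ with $d_j>0$, take the largest power of two $s$ with $5s-4\le d_j$. Then $d_j/10<s\le m$. Shifting a window by $r$ costs at most $2r$ edits. So in group $(j,s)$, every window of $z$ is at distance at least $d_j-4(s-1)\ge s$ from every window of $z'$. Except with probability $Bm^2\epsilon_h$, all these pairs of windows, for all $j$, get different fingerprints. In that case each chosen group contributes $2s>d_j/5$ elements to $\Delta$, and $|\Delta|\ge t/5$. Allowing for $R$ to miss $\Delta$ and for a hash collision, we may take
\[
\epsilon_{h+1}=Bm^2\epsilon_h+e^{-L/5}+2^{-L}.
\]

The recursion stops at some $h\le\lceil\sqrt{\log n/\log\log n}\,\rceil$. There $D_h=\gapvalue$, and $\epsilon_h\le n^{O(h)}e^{-L/5}$ is negligible. There are $O(\log^2n)$ functions in all, and we evaluate each at most once on each substring of the input. This takes polynomial time.
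\end{proof}

\subsection{Parsing}

A \emph{phrase} of level $1$ is a letter. A phrase of level $h+1$ is a nonempty sequence of phrases of level $h$. A phrase $u$ spells a string, whose length we denote by $|u|$. Give every phrase an independent, uniformly random \emph{color} in $\{0,1\}$.

The \emph{parse} of $x$ consists of $L$ rows, where row $h$ is a sequence of level-$h$ phrases that spells $x$. Row~$1$ is $x$. To form the next row, erase the boundary between adjacent phrases $v,w$ whenever
\[
v=w,\qquad\text{or}\qquad v\text{ has color }0\text{ and }w\text{ has color }1 .
\]
The sequences between the surviving boundaries are the new phrases. Each has the form $v^pw^q$, that is, $p\ge1$ copies of $v$ followed by $q\ge0$ copies of $w$, because inside it every change of phrase raises the color. (If $q=0$ we take $w=v$.)

Given the current row, a boundary survives with probability at most $3/4$. So, except with probability $n(3/4)^{L-1}$, row $L$ of a nonempty string is a single phrase, which we call its \emph{root}.

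An \emph{occurrence} of a phrase is an appearance of it in a row. It \emph{covers} an interval of positions of $x$, and each position is covered by $L$ occurrences. Let $\Phi_x(i)$ be the set of phrases that have an occurrence ending at position $i$. Thus $1\le|\Phi_x(i)|\le L$.

\begin{lemma}[Local consistency]\label{lem:local}
For every coloring, if $x_{(a,a+m]}=y_{(b,b+m]}$, then $\Phi_x(a+r)=\Phi_y(b+r)$ for all but at most $2L-1$ values $r\in(0,m]$.
\end{lemma}

\begin{proof}
Identify the two copies of the substring. For $0\le r\le m$, let \emph{gap} $r$ be the place after its first $r$ letters. For each level $h$ we define a set of gaps, the \emph{core}, with this property: its members are boundaries or ends of row $h$ in both strings, and between two consecutive members both rows have the same single phrase.

At level $1$ the core consists of all gaps. Call a member of a core \emph{inner} if it is neither the first nor the last. An inner gap has the same two neighboring phrases in both rows, so it is erased in both or survives in both. The surviving inner gaps form the next core, which again has the property.

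At most $2L$ gaps are first or last in some core, and gap $0$ is one of them. Any other gap stays inner until it is erased in both strings or the last row is reached. Hence the same phrases end there in both strings.
\end{proof}

\section{Sketch-and-recover scheme for edit distance}

All random choices below are independent and are shared by the two strings. Set $K=kDL^6$.

\subsection{The sketching algorithm}

\paragraph{Decomposition trees.}
For each scale $t$ choose a fingerprint $f_t$ as in Lemma~\ref{lem:OR} and a set $R_t$ of phrases. For $t>1$ the set $R_t$ is a sample of rate $1/(tL^3)$, while $R_1$ contains all phrases. Position $i$ is \emph{$t$-marked} if $\Phi_x(i)$ meets $R_t$. So every position is $1$-marked, and
\begin{equation}\label{eq:mark}
\Pr[\,i\text{ is $t$-marked}\,]\le \frac1{tL^2}\qquad\text{for }t>1 .
\end{equation}

The only \emph{$n$-block} is $(0,|x|]$. If a $t$-block $(a,b]$ contains the $t$-marked positions $i_1<\dots<i_r$, where $r\ge0$, then its $r+1$ \emph{children} are
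\[
(a,i_1],\ (i_1,i_2],\ \dots,\ (i_r,b],
\]
numbered from the left. The last one may be empty. For $t>1$, the children of the $t$-blocks are the \emph{$(t/2)$-blocks}. The nonempty children of a $1$-block are its single positions.

\paragraph{Addresses and signatures.}
The \emph{route} of position $i$ records two things for each scale $t$: the fingerprint $f_t(x_I)$ of the $t$-block $I$ that contains $i$, and the number of the child of $I$ that contains $i$. We build $L$ independent decomposition trees on the same parse. The \emph{address} of $i$ is the list of its $L$ routes. The \emph{signature} of a phrase $u$ is the set
\[
\sigma_x(u)=\{\text{address of }i\ :\ \text{some occurrence of $u$ in $x$ covers } i\}.
\]
It is empty if $u$ does not occur in $x$.

\paragraph{Names and rules.}
Let $H$ be a random function with values in $\{1,\dots,n^3\}$. The \emph{name} of a phrase $u$ is $(H(u),|u|)$. The \emph{rule} of $u=v^pw^q$ consists of the names of $u,v,w$ and the numbers $p,q$. The rule of a letter consists of its name and the letter itself. A rule has $O(\log n)$ bits, so the possible rules index the coordinates of a vector of length $n^{O(1)}$.

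\medskip\noindent\textbf{Algorithm} $\Sketch(x)$.
\begin{enumerate}
\item Parse $x$ and compute the addresses of its positions.
\item Start with the zero vector $V_x$. For each phrase $u$ that occurs in $x$, set
\[
V_x[\text{rule of }u]=H(\sigma_x(u)).
\]
\item Output the name of the root of $x$, if there is one, and the sketch of $V_x$ from Theorem~\ref{thm:ham} with threshold $K$.
\end{enumerate}

\subsection{The recovery algorithm}

Given a set of rules, we \emph{expand} a name recursively as follows. If a rule for that name is in the set, we apply it. Otherwise we replace the name by $|u|$ copies of a new letter $\#$, where $|u|$ is the length recorded in the name. To \emph{number} a string is to replace its $m$-th $\#$ by a new letter $\#_m$, for every $m$.

\medskip\noindent\textbf{Algorithm} $\Recover(\Sketch(x),\Sketch(y))$.
\begin{enumerate}
\item If $V_x$ and $V_y$ differ in more than $K$ coordinates, return \LRGE. Otherwise list those coordinates and read their indices as a set of rules.
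\item Let $\hat x,\hat y$ be the expansions of the two root names, where a missing root gives the empty string. Let $\tilde x,\tilde y$ be their numbered versions. These strings are kept implicit.
\item Apply Proposition~\ref{prop:LV} to $\tilde x$ and $\tilde y$. If $\ED(\tilde x,\tilde y)>k$, return \LRGE. Otherwise return the edits of their canonical alignment.
\end{enumerate}

\section{Analysis of the sketch-and-recover scheme}

\subsection{Main result}

\begin{theorem}\label{thm:main}
\Sketch{} runs in polynomial time and outputs $\OO(kD)$ bits, and \Recover{} runs in time $\OO(k^2+kD)$. For all $x,y$ of length at most $n$, with probability $1-o(1)$, \Recover{} returns the edits of the canonical alignment of $x$ and $y$ if $\ED(x,y)\le k$, and returns \LRGE{} otherwise.
\end{theorem}

The correct output is unique. So Theorem~\ref{thm:intro} follows by running $O(\log n)$ independent copies of the scheme and returning the most frequent output. The rest of the paper proves Theorem~\ref{thm:main}.

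\subsection{Normal executions}

Call an execution \emph{normal} if three conditions hold: each of $x,y$ is empty or has a root; $H$ is injective on the at most $4nL$ phrases and signatures to which it is applied; and the Hamming sketch does not err. The arguments of $H$ do not depend on $H$, so an execution is normal except with probability
\[
2n(3/4)^{L-1}+(4nL)^2/n^3+1/n=o(1).
\]

Call a phrase $u$ \emph{revealed} if $\sigma_x(u)\ne\sigma_y(u)$. Call a position \emph{hidden} if it is covered by an occurrence of a phrase that is not revealed. In a normal execution, $V_x$ and $V_y$ differ exactly at the rules of the revealed phrases. If Step~2 is reached, then $\hat x$ and $\hat y$ are therefore $x$ and $y$ with the letters at hidden positions replaced by $\#$.

\subsection{Time and space analysis}

The sketch has $O(K\log n)=\OO(kD)$ bits. It is computed in polynomial time, since a string has at most $nL$ phrases and, in each tree, at most $n$ nonempty blocks of each scale.

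For \Recover{} it is enough to consider normal executions, because we can stop any run that exceeds the time bound. Step~1 takes time $\OO(K)$. It remains to answer the queries of Proposition~\ref{prop:LV}.

We use the Karp--Rabin fingerprint~\cite{KR87} $\psi(z)=\sum_i z_i\alpha^i$, for a random nonzero $\alpha$ in a field of size $\Theta(n^6)$, treating $\#$ as one more letter. With probability $1-o(1)$ it separates all unequal substrings of $\hat x$ and $\hat y$ of the same length. We have $\psi(zz')=\psi(z)+\alpha^{|z|}\psi(z')$, and powers of a string are handled by repeated doubling. So in time $\OO(K)$ we can compute, bottom-up, the fingerprint and the number of $\#$'s of the expansion of each name in the recovered rules.

A descent from the root writes any prefix of $\hat x$ or $\hat y$ as a concatenation of $O(L)$ powers of such expansions and a power of $\#$. In time $\OO(1)$ we thus obtain any letter, and the fingerprint and number of $\#$'s of any substring. Two substrings of $\tilde x$ and $\tilde y$ are equal exactly when they are equal before numbering and, in addition, either contain no $\#$ or are preceded by equally many $\#$'s. Each query therefore takes time $\OO(1)$, and the total time is $\OO(K+k^2)$.

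\subsection{Reduction to the main lemma}

\begin{lemma}[Main Lemma]\label{lem:main}
Fix $x$, $y$ and the coloring. The following hold over the choice of the decomposition trees.
\begin{enumerate}
\item Except with negligible probability, whenever a position of $x$ and a position of $y$ have the same address, every optimal alignment matches them.
\item If $\ED(x,y)\le k$, then with probability $1-o(1)$ at most $K$ phrases are revealed.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}]
With probability $1-o(1)$ the execution is normal, all substring tests are correct, and the conclusions of the lemma hold. Assume this. By Part~2, an answer \LRGE{} in Step~1 is correct. If Step~2 is reached, it suffices to show that $(x,y)$ and $(\tilde x,\tilde y)$ have the same optimal alignments, with the same edits.

Let $A$ be any optimal alignment of $x$ and $y$. A hidden position $i$ of $x$ is covered by a phrase $u$ with $\sigma_x(u)=\sigma_y(u)$. So some position $j$ of $y$ is covered by $u$ and has the same address as $i$. Then $j$ is hidden, and by Part~1 it is the partner of $i$. The same holds with the strings exchanged. Since $A$ preserves order, it matches the $m$-th hidden position of $x$ with the $m$-th hidden position of $y$, for every $m$.

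It follows that the edits of $A$ involve no hidden position, and that its free edges stay free for $(\tilde x,\tilde y)$. So $A$ has the same edits in both grids. It also follows that $\#_m$ stands for the same letter in both strings. Hence $\tilde x_i=\tilde y_j$ implies $x_i=y_j$, and no path is cheaper for $(\tilde x,\tilde y)$ than for $(x,y)$. These two facts show that the distances are equal and that the optimal alignments coincide.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}

Fix an optimal alignment $A$. If $A$ matches $i$ with $j$ and $\Phi_x(i)=\Phi_y(j)$, call both positions \emph{clean}. All other positions of $x$ and $y$ are \emph{dirty}. Suppose that $A$ crosses $I\times J$ at cost $d$. This subpath consists of $d$ costly edges and at most $d+1$ runs of free edges. By Lemma~\ref{lem:local}, the number of dirty positions in $I$ and $J$ together is at most
\begin{equation}\label{eq:dirty}
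2d+2(2L-1)(d+1)\le 4L(d+1).
\end{equation}

Now consider one decomposition tree. Working downwards, we join some $t$-blocks $I$ of $x$ and $J$ of $y$ into \emph{$t$-pairs} $(I,J)$, in such a way that $A$ crosses $I\times J$. The two $n$-blocks form an $n$-pair. A $t$-pair is \emph{broken} if
\[
f_t(x_I)\ne f_t(y_J),\qquad\text{or}\qquad I\text{ or }J\text{ contains a dirty $t$-marked position.}
\]
Below a broken pair we form no pairs. In an unbroken $t$-pair all $t$-marked positions are clean, and a clean position is $t$-marked exactly when its partner is. So $A$ matches the $t$-marked positions of $I$, in order, with those of $J$. Thus $I$ and $J$ have equally many children, and for each $m$ the alignment crosses the product of their $m$-th children. If $t>1$, we join these children into $(t/2)$-pairs.

The \emph{cost} of a pair is $\ED(x_I,y_J)$, which is also the cost of the subpath of $A$ that crosses it. Different $t$-pairs have edge-disjoint subpaths, so their costs sum to at most $\ED(x,y)$. The set of $t$-pairs is determined by the choices made at scales larger than $t$, and so it is independent of $f_t$ and $R_t$.

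\subsection{Proof of Part 1}

Fix positions $i$ of $x$ and $j$ of $y$ that some optimal alignment does not match, and take that alignment as $A$. We show that in one tree their routes agree with probability at most $1/2$. Their addresses then agree with probability at most $2^{-L}$, and a union bound over the at most $n^2$ choices of $(i,j)$ finishes the proof.

Call a scale $t$ \emph{unlucky} if $i$ and $j$ lie in a common $t$-pair $(I,J)$, of cost $d$ say, and one of the following holds:
\begin{enumerate}
\item[(a)] $d\ge t$ and $f_t(x_I)=f_t(y_J)$;
\item[(b)] $d<t$, $t>1$, and $I$ or $J$ contains a dirty $t$-marked position.
\end{enumerate}
Condition on the larger scales, which fixes the pair if it exists. If $d\ge t$, then (a) has probability at most $1/n$ by (F2). If $d<t$, then (b) has probability at most $4Lt/(tL^2)=4/L$ by \eqref{eq:mark} and \eqref{eq:dirty}. So some scale is unlucky with probability at most $4(\log n+1)/L\le1/2$.

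Suppose that no scale is unlucky and yet the routes agree. The positions $i$ and $j$ lie in the $n$-pair. Whenever they lie in a common $t$-pair, its two fingerprints agree, so its cost is less than $t$ because (a) fails. If $t>1$, the pair is then unbroken because (b) fails. The child numbers of $i$ and $j$ also agree, so they lie in a common $(t/2)$-pair.

By induction, $i$ and $j$ lie in a $1$-pair of cost $0$, which $A$ crosses by free edges only. Their child numbers there are their offsets in the two blocks, and these are equal. So $A$ matches $i$ with $j$, a contradiction. \qed

\subsection{Proof of Part 2}

Let $A$ be any optimal alignment. Call a position \emph{damaged} if it lies in a broken pair of at least one of the $L$ trees.

\begin{claim}\label{cl:damage}
Every revealed phrase has an occurrence, in $x$ or in $y$, that covers a damaged position.
\end{claim}

\begin{proof}
An undamaged position lies in an unbroken pair at every scale of every tree. It is $1$-marked, so it is clean. Its partner lies in the same pairs and in children with the same numbers, and so has the same address.

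Suppose that no occurrence of $u$ covers a damaged position, and take an occurrence that covers $(i-|u|,i]$ in $x$. Let $j$ be the partner of $i$. Since $u\in\Phi_x(i)=\Phi_y(j)$, an occurrence of $u$ covers $(j-|u|,j]$ in $y$. All positions of both intervals are undamaged, and so have partners. The matching preserves order and joins $i$ to $j$, so it joins the two intervals position by position. They therefore carry the same addresses. Hence $\sigma_x(u)\subseteq\sigma_y(u)$, and equality follows by symmetry.
\end{proof}

\begin{claim}\label{cl:few}
Except with negligible probability, in both strings, in every tree and at every scale $t$, each $t$-block meets occurrences of at most $3tL^4$ distinct phrases.
\end{claim}

\begin{proof}
For $t=n$ this holds because a string has at most $nL$ phrases. Let $t<n$. If more than $2tL^4$ distinct phrases end in a given interval, then $R_{2t}$ misses all of them with probability at most $e^{-L}$. By a union bound we may assume that every such interval contains a $2t$-marked position.

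In a $t$-block $(a,b]$, no position other than $b$ is $2t$-marked. So at most $2tL^4$ distinct phrases end at those positions. Every other occurrence that meets the block covers $b$, and there are only $L$ such occurrences.
\end{proof}

Give each broken $t$-pair the weight $6tL^4$, and let $Z$ be the total weight over all scales and trees. By Claims~\ref{cl:damage} and~\ref{cl:few}, at most $Z$ phrases are revealed, except with negligible probability.

Fix a tree and a scale $t$, and condition on the larger scales. The costs of the $t$-pairs sum to at most $k$. So by (F1), the expected number of $t$-pairs with different fingerprints is at most $Dk/t$. By \eqref{eq:dirty} there are at most $4L(k+1)\le 8Dk$ dirty positions in all, and each is $t$-marked with probability at most $1/t$. The expected number of broken $t$-pairs is therefore at most $9Dk/t$. Summing over the $L$ trees and the $\log n+1$ scales gives
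\[
\E[Z]\le L\sum_t \frac{9Dk}{t}\cdot 6tL^4=54\,kDL^5(\log n+1)=o(K).
\]
By Markov's inequality, $Z\le K$ with probability $1-o(1)$. \qed

\end{document}
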